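\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A Short Proof of the Spectral Torical Band Inequality]
{A Short Proof of the Spectral Torical Band Inequality and Its Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hirsch, Kazaras, Khuri, and Zhang bounds the width of an open
3-manifold without spherical homology in terms of the bottom of the spectrum of
$-\Delta+cR$, where $c>\frac16$, and determines the case of equality. We give a
short proof of both statements. A single conformal change turns the stability of
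an ordinary $\mu$-bubble into a pointwise inequality, from which the width bound
is read off. When equality holds, a first order perturbation of the same
inequality shows that the cotangent of the distance function solves a linear
elliptic equation, and Gauss-Bonnet then determines the metric. The original
assumption that scalar curvature be bounded below is not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Schoen and Yau \cite{SY} showed that positive scalar curvature forces a closed
two-sided stable minimal surface in an oriented 3-manifold to be a sphere.
Gromov's \textit{torus band inequality} \cite{Gromov1} is a quantitative form of
this obstruction. In dimension 3 it says that a metric on $T^2\times[-1,1]$ with
scalar curvature $R\geq\lambda>0$ has its boundary components within distance
$2\pi\sqrt{2/(3\lambda)}$ of each other. Hirsch-Kazaras-Khuri-Zhang \cite{HKKZ}
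discovered that a spectral lower bound can take the place of the pointwise one.
The purpose of this paper is to give a short proof of their main result,
\cite[Theorem 1.1]{HKKZ}, including its rigidity statement.

Ambient manifolds will be smooth, connected, and oriented, but not necessarily
complete. The \textit{$c$-spectral constant} of an open Riemannian manifold
$(M,g)$ is
\begin{equation}
\Lambda_c=\inf\left\{\int_M\left(|\nabla\varphi|^2+cR\varphi^2\right)dV
\;\Big|\;\varphi\in C_c^\infty(M),\ \int_M\varphi^2\,dV=1\right\}.
\end{equation}
If $R$ is bounded below, truncation and mollification show that this agrees with
the infimum over $H^1_0(M)$ used in \cite{HKKZ}. A closed hypersurface $\Sigma$
\textit{separates the ends} of $M$ into classes $E_\pm$ if $M\setminus\Sigma$ is
a disjoint union of open sets $M_\pm$, with the ends in $E_\pm$ lying in $M_\pm$.
We write $d(E_\pm,\Sigma)$ for the infimal length of a path running from $\Sigma$
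out to an end in $E_\pm$.

\begin{theorem}\label{main}
Let $(M^3,g)$ be an open Riemannian manifold with no spherical classes in
$H_2(M;\mathbb{Z})$, and let $\Sigma$ be a smooth closed surface separating its
ends into nonempty classes $E_-$ and $E_+$. If $c>\frac16$ and $\Lambda_c>0$, then
\begin{equation}\label{width}
d(E_-,\Sigma)+d(E_+,\Sigma)\leq\frac{\pi}{\alpha},\qquad
\alpha=\sqrt{\frac{\Lambda_c(6-c^{-1})}{2c(8-c^{-1})}}.
\end{equation}
Equality holds if and only if $(M,g)$ is isometric, with $\Sigma$ as a slice, to
\begin{equation}\label{model}
\left(\left(0,\frac{\pi}{\alpha}\right)\times\Sigma,\;
d\rho^2+[\sin(\alpha\rho)]^{\frac{8c-2}{6c-1}}g_0\right),
\end{equation}
where $(\Sigma,g_0)$ is a flat torus. Every such warped product, with $\alpha>0$
arbitrary, has the spectral constant prescribed by \eqref{width}.
\end{theorem}

The statement in \cite{HKKZ} carries the further hypothesis $\inf_M R>-\infty$.
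Removing it has some content, because the models \eqref{model} violate it when
$\frac16<c<\frac14$.

The original proof solves the spacetime harmonic equation on an exhaustion by
bands, and passes to the limit twice in an integral inequality for the rescaled
solutions. Chai-Sun \cite{CS1} later treated torical bands with warped
$\mu$-bubbles. Their rigidity theorem assumes a product topology and a positive
supersolution that tends to zero at the ends. Their approach to rigidity follows
Zhu \cite{Zhu}: a limiting bubble is extracted with curvature estimates, and a
foliation is then built around it. Versions for compact bands with boundary mean
curvature conditions are due to Chai-Sun \cite{CS2} and Chai-Chen-Pyo \cite{CCP}.

The proof given here rests on one inequality, Proposition \ref{key}, which comes
from an unweighted $\mu$-bubble with constant test function. The width bound
follows from it at once. For rigidity we perturb the two functions that enter
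this inequality and obtain two equations, Lemma \ref{equations}, which identify
the level sets of the distance function as the slices of \eqref{model}. No limit
of surfaces or of solutions to a nonlinear equation is taken, and no foliation
has to be solved for. Apart from linear elliptic theory, the only analytic input
is the existence of smooth $\mu$-bubbles.

Several of the ingredients are borrowed. The use of $\mu$-bubbles with a
cotangent potential is due to Gromov \cite[Section 5]{Gromov2}, and steepening the
potential on a compact set in the case of equality is due to Zhu \cite{Zhu}.
Conformal change by a power of a positive solution is a classical device, and its
use for spectral scalar curvature on closed manifolds is pointed out in the
introduction of \cite{CS2}. Spreading a local gain by means of a linear equation
goes back at least to Kazdan \cite{Kazdan}, and related ideas appear in the
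spectral splitting theorems of \cite{APX,CMMR}. The geometric mean in Lemma
\ref{mean} is the supersolution construction from the theory of Hardy
inequalities \cite{DFP}. The step for which we know no earlier source is the
derivation of an elliptic equation for the distance function, in place of the
limiting argument and the foliation.

The same conformal change gives the following higher dimensional inequality. It
is \cite[Theorem 1.3]{HKKZ} for overtorical bands with $c=\frac12$, the case used
there for black hole existence, and it was proved for torical bands and general
$c$ in \cite{CS1}. The spinorial, cubical, and Jang equation arguments of
\cite{HKKZ} are not revisited here.

\begin{theorem}\label{higher}
Let $(M^n,g)$, $3\leq n\leq7$, be compact, with boundary components divided into
nonempty classes $\partial_\pm M$. Assume that no closed embedded hypersurface
separating $\partial_-M$ from $\partial_+M$ admits positive scalar curvature. If
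$c>\frac{n-1}{4n}$ and the interior of $M$ has $\Lambda_c>0$, then
\begin{equation}\label{widthn}
d(\partial_-M,\partial_+M)\leq
2\pi\sqrt{\frac{c}{\Lambda_c}\cdot\frac{4(n-1)c-n+2}{4nc-n+1}}.
\end{equation}
\end{theorem}

Section \ref{sec2} collects the standard tools and then proves the two halves of
Theorem \ref{main}. Theorem \ref{higher} is proved in Section \ref{sec3}.

\section{The Conformal Approach}\label{sec2}

\subsection{Background}

Let $M$ be an open Riemannian manifold with $\Sigma$, $M_\pm$, $E_\pm$ as above.
Put $d_\pm=d(E_\pm,\Sigma)>0$, and let $r=\pm d(\cdot,\Sigma)$ on
$M_\pm\cup\Sigma$. This function is 1-Lipschitz, with $|\nabla r|=1$ almost
everywhere. We need three standard facts. The first is \cite[Theorem 1]{FCS}, and
we recall its proof to make clear that completeness plays no role.

\begin{lemma}\label{positive}
Let $V\in C^\infty(M)$. The operator $-\Delta+V$ is nonnegative on
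$C_c^\infty(M)$ if and only if it annihilates a smooth function $u>0$. In this
case
\begin{equation}\label{ground}
\int_M uw\,(-\Delta+V)(uw)\,dV=\int_M|\nabla w|^2u^2\,dV
\qquad\text{for all }w\in C_c^\infty(M).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives \eqref{ground}, and hence the `if' direction. For the
converse, exhaust $M$ by smooth compact connected domains. By strict domain
monotonicity each has positive first Dirichlet eigenvalue, so it carries a
positive solution with boundary value 1. Normalized at a fixed point, these
subconverge to $u$ by the Harnack inequality and Schauder estimates.
\end{proof}

The second fact combines the Hopf-Rinow argument with Greene-Wu smoothing
\cite{GW}.

\begin{lemma}\label{distance}
\textup{(i)} If $s<d_\pm$, then $\{0\leq\pm r\leq s\}$ is compact.

\textup{(ii)} If $f$ is bounded and 1-Lipschitz on $M$, then there are smooth
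$f_j$ with $|\nabla f_j|<1$, such that $f_j\to f$ uniformly and
$\nabla f_j\to\nabla f$ almost everywhere.
\end{lemma}

\begin{proof}
(i) Otherwise there are paths in $M_\pm\cup\Sigma$, of length at most $s+o(1)$,
from $\Sigma$ to a divergent sequence of points. Applying Arzel\`a-Ascoli along a
compact exhaustion, we get a path of length at most $s$ which starts on $\Sigma$
and lies in no compact set. Having finite length, it tends to an end, and this
end belongs to $E_\pm$. Thus $d_\pm\leq s$, a contradiction.

(ii) Let $\{\chi_i\}_{i\geq1}$ be a locally finite partition of unity with
compact supports in charts. Mollify $f$ in the $i$th chart, at a scale below
$1/j$, to obtain $f_{ij}$ with $(1+|\nabla\chi_i|)|f_{ij}-f|\leq2^{-i}/j$ and
$|\nabla f_{ij}|\leq1+1/j$ on the support of $\chi_i$. Then
$f_j=(1+3/j)^{-1}\sum_i\chi_if_{ij}$ has the stated properties.
\end{proof}

Call $\theta\in C^\infty(M)$ \textit{admissible} if $0$ and $\pi$ are regular
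values and, outside some compact set, $\theta<0$ on $M_-$ and $\theta>\pi$ on
$M_+$. The third fact is the existence theorem for $\mu$-bubbles, see
\cite[Section 5]{Gromov2} or \cite[Proposition 2.1]{Zhu}.

\begin{proposition}\label{bubble}
Let $3\leq n=\dim M\leq7$ and let $\theta$ be admissible. Suppose that $h$ is
smooth on $\{0<\theta<\pi\}$, and tends to $+\infty$ as $\theta\to0$ and to
$-\infty$ as $\theta\to\pi$. Then there is a region $\Omega$, agreeing with $M_-$
outside a compact set, whose boundary is a smooth closed hypersurface
$S\subset\{0<\theta<\pi\}$ satisfying
\begin{equation}\label{stable}
\int_S\left(R+\tfrac{n}{n-1}h^2+2\partial_\nu h\right)\varphi^2\,dA
\leq\int_S\left(2|\nabla\varphi|^2+R_S\varphi^2\right)dA
\qquad\text{for all }\varphi\in C^\infty(S).
\end{equation}
Here $\nu$ is the outer unit normal and $R_S$ is the scalar curvature of $S$.
\end{proposition}

Indeed, fix a regular value $s\in(0,\pi)$, set $\Omega_0=\{\theta<s\}$, and
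minimize $|\partial\Omega|-\int(\chi_\Omega-\chi_{\Omega_0})h\,dV$ over sets which
differ from $\Omega_0$ in a compact subset of $\{0<\theta<\pi\}$. The level sets
of $\theta$ near $0$ and $\pi$ are barriers, whether or not the band between them
is connected, so a smooth minimizer exists. Its first and second variations give
$H=h$ and
$\int_S(\Ric(\nu,\nu)+|A|^2+\partial_\nu h)\varphi^2\leq\int_S|\nabla\varphi|^2$.
This yields \eqref{stable}, since by the Gauss equation
$2\Ric(\nu,\nu)+2|A|^2=R-R_S+H^2+|A|^2\geq R-R_S+\frac{n}{n-1}H^2$.

\subsection{Proof of Theorem \ref{main}: the inequality}

Rescale $g$ so that $\alpha=1$, and set
\begin{equation}\label{constants}
\Lambda=\Lambda_c=\frac{2c(8c-1)}{6c-1},\qquad
a=\frac{2c}{6c-1},\qquad b=1-\frac{1}{8c}.
\end{equation}
These constants are positive, and they satisfy
\begin{equation}\label{relations}
1+a=4ab,\qquad\Lambda=2c(1+a),\qquad\tfrac32c(1+a)^2=\Lambda+a^2b.
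\end{equation}
The operator $\cL=-\Delta+cR-\Lambda$ is nonnegative, so by Lemma \ref{positive}
we may fix a smooth $u>0$ on $M$ with $\cL u=0$.

\begin{proposition}\label{key}
Let $\theta$ be admissible, and let $\psi>0$ be any smooth function on $M$. Then
there is a point of $\{0<\theta<\pi\}$, and a unit vector $\nu$ at that point,
for which
\begin{equation}\label{keyineq}
\frac{\cL\psi}{\psi}+b\,\big|\nabla\log\psi-a\cot\theta\,\nu\big|^2
+\Lambda\,\frac{1-\partial_\nu\theta}{\sin^2\theta}\leq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=\frac1{4c}\log\psi$, and apply Proposition \ref{bubble} to the metric
$\tilde g=e^{2\phi}g$ and the potential $\tilde h=(1+a)e^{-\phi}\cot\theta$. A
proper curve from $E_-$ to $E_+$ has intersection number $\pm1$ with $S$, so some
component $S_0$ of $S$ is nontrivial in $H_2(M;\mathbb{Z})$. This component is
oriented and is not a sphere, whence $\chi(S_0)\leq0$. Take $\varphi=1$ on $S_0$
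and $\varphi=0$ elsewhere in \eqref{stable}. By Gauss-Bonnet, at some point of
$S_0$ we have
\begin{equation}\label{point}
\tilde R+\tfrac32\tilde h^2+2\partial_{\tilde\nu}\tilde h\leq0.
\end{equation}
Write $\tilde\nu=e^{-\phi}\nu$, so that $|\nu|_g=1$. The formula
$e^{2\phi}\tilde R=R-4\Delta\phi-2|\nabla\phi|^2$ and the relations
\eqref{relations} give
\begin{equation}\label{three}
\begin{split}
ce^{2\phi}\tilde R&=\frac{\cL\psi}{\psi}+\Lambda+b\,|\nabla\log\psi|^2,\\
\tfrac32ce^{2\phi}\tilde h^2&=(\Lambda+a^2b)\cot^2\theta,\\
2ce^{2\phi}\partial_{\tilde\nu}\tilde h
&=-\Lambda\,\frac{\partial_\nu\theta}{\sin^2\theta}
-2ab\cot\theta\,\partial_\nu\log\psi.
\end{split}
\end{equation}
The right-hand sides add up to the expression in \eqref{keyineq}.
\end{proof}

Suppose now that $d_-+d_+>\pi$. Choose $0<s_\pm<d_\pm$ with $s_-+s_+>\pi$, and
let $f$ be the truncation of $r$ to $[-s_-,s_+]$. By Lemma \ref{distance}(i),
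$f=\pm s_\pm$ on $M_\pm$ outside a compact set. Let $f_j$ be given by Lemma
\ref{distance}(ii). By Sard's theorem, for almost every $s\in(\pi-s_+,s_-)$ the
function $\theta=f_j+s$ is admissible when $j$ is large. Since
$|\nabla\theta|<1$, the choice $\psi=u$ makes the left-hand side of
\eqref{keyineq} positive. This contradiction proves \eqref{width}.

\subsection{Proof of Theorem \ref{main}: the case of equality}

We first put Proposition \ref{key} in a form that does not involve $\nu$. On the
set where a Lipschitz function $\theta$ takes values in $(0,\pi)$, write
\begin{equation}
Y_\theta=\nabla\log u-a\cot\theta\,\nabla\theta
=\nabla\log\frac{u}{\sin^a\theta}.
\end{equation}

\begin{lemma}\label{mean}
There is a constant $\kappa=\kappa(c)>0$ with the following property. If $\theta$
is admissible and $v>0$ is smooth on $M$, then at some point of
$\{0<\theta<\pi\}$
\begin{equation}\label{meanineq}
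\frac{\cL v}{v}+\kappa|Y_\theta|^2
+\Lambda\,\frac{1-|\nabla\theta|^2}{\sin^2\theta}\leq0.
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition \ref{key} to $\psi=\sqrt{uv}$, and set
\[
X_1=\nabla\log\frac{u}{\psi},\qquad
X_2=\nabla\log\psi-a\cot\theta\,\nu,\qquad
X_3=\frac{\nu-\nabla\theta}{\sin\theta}.
\]
We have $\cL\psi/\psi=\frac12\cL v/v+|X_1|^2$ because $\cL u=0$, and
$2(1-\partial_\nu\theta)=|\nu-\nabla\theta|^2+1-|\nabla\theta|^2$. Hence twice
\eqref{keyineq} reads
\[
\frac{\cL v}{v}+2|X_1|^2+2b|X_2|^2+\Lambda|X_3|^2
+\Lambda\,\frac{1-|\nabla\theta|^2}{\sin^2\theta}\leq0.
\]
Since $Y_\theta=X_1+X_2+a\cos\theta\,X_3$, Cauchy-Schwarz gives \eqref{meanineq}
with $\kappa^{-1}=\frac12+\frac1{2b}+\frac{a^2}{\Lambda}$.
\end{proof}

Assume that $d_-+d_+=\pi$. Let $\rho$ be the truncation of $d_-+r$ to $[0,\pi]$,
and let $N=\{0<\rho<\pi\}$. Then $\Sigma=\{\rho=d_-\}\subset N$, we have
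$|\nabla\rho|=1$ almost everywhere on $N$, and $\rho:N\to(0,\pi)$ is proper by
Lemma \ref{distance}(i). The function $\rho$ just fails to overshoot the interval
$[0,\pi]$. We will make it do so by a small perturbation, and examine
\eqref{meanineq} to first order.

\begin{lemma}\label{equations}
On $N$ we have $Y_\rho=0$ almost everywhere, and $\dv(u^2\nabla\cot\rho)=0$
weakly.
\end{lemma}

\begin{proof}
Fix $0\leq\eta\in C_c^\infty(N)$, and fix $\xi\in C^\infty(M)$ which equals
$\pm1$ on $M_\pm$ outside a compact subset of $N$. Let $Z\subset N$ be a compact
set containing the supports of $\eta$ and $\nabla\xi$. We claim that
\begin{equation}\label{claim}
\int_N Wu^2\,dV\leq0,\qquad\text{where}\quad
W=\eta|Y_\rho|^2-2\Lambda\,\frac{\langle\nabla\rho,\nabla\xi\rangle}{\sin^2\rho}.
\end{equation}

Let $\rho_j$ approximate $\rho$ as in Lemma \ref{distance}(ii). Choose $t_j\to0$
with $t_j>2\sup|\rho_j-\rho|$, and set $\theta_j=\rho_j+t_j\xi$. Outside a
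compact set depending on $j$, we have $\rho<t_j/2$ on $M_-$ and $\rho>\pi-t_j/2$
on $M_+$, so that $\theta_j<0$ and $\theta_j>\pi$ there respectively. After adding
a sufficiently small generic constant to $\rho_j$, it follows that $\theta_j$ is
admissible. For large $j$ the sets $\theta_j(Z)$ lie in a fixed compact
subinterval of $(0,\pi)$. The functions
\[
W_j=\eta|Y_{\theta_j}|^2
-\Lambda\,\frac{2\langle\nabla\rho_j,\nabla\xi\rangle+t_j|\nabla\xi|^2}
{\sin^2\theta_j},
\]
extended by zero off $Z$, are then smooth and uniformly bounded, and they
converge to $W$ almost everywhere. Moreover $|\nabla\rho_j|<1$, so once
$t_j\eta\leq\kappa$ we have
\[
\kappa|Y_{\theta_j}|^2+\Lambda\,\frac{1-|\nabla\theta_j|^2}{\sin^2\theta_j}
>t_jW_j\qquad\text{on }\{0<\theta_j<\pi\}.
\]
By Lemma \ref{mean}, the equation $\cL v+t_jW_jv=0$ therefore has no positive
solution. Lemma \ref{positive} shows that $\cL+t_jW_j$ is not nonnegative, and so
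by \eqref{ground} there is $w_j\in C_c^\infty(M)$ with
\begin{equation}\label{negative}
\int_M\left(|\nabla w_j|^2+t_jW_jw_j^2\right)u^2\,dV<0.
\end{equation}
Let $D\subset M$ be a smooth compact connected domain containing $Z$. By
\eqref{negative} $w_j$ does not vanish identically on $D$, so we may normalize
$\int_Dw_j^2=1$, and then $\int_D|\nabla w_j|^2=O(t_j)$. By the Poincar\'e
inequality, a subsequence of $w_j$ converges in $L^2(D)$ to a nonzero constant.
Since \eqref{negative} also gives $\int_DW_jw_j^2u^2<0$, the claim follows in the
limit.

Replacing $\eta$ in \eqref{claim} by arbitrarily large multiples shows that
$\int_N\eta|Y_\rho|^2u^2=0$, which is the first assertion. Next take $\eta=0$,
and replace $\xi$ by $\xi+s\zeta$ with $\zeta\in C_c^\infty(N)$ and
$s\in\mathbb{R}$. The integral in \eqref{claim} is affine in $s$ and bounded
above, so its slope vanishes. That is,
$\int_Nu^2\langle\nabla\cot\rho,\nabla\zeta\rangle=0$.
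\end{proof}

The first equation says that $u$ is a constant multiple of $\sin^a\rho$ on each
component of $N$. At a boundary point of a component we would have $\sin\rho=0$,
contrary to $u>0$. Hence $N=M$, and we may assume that $u=\sin^a\rho$.

The second equation is linear and elliptic with smooth coefficients, so
$\cot\rho$ is smooth. Thus $\rho:M\to(0,\pi)$ is a smooth proper function with
$|\nabla\rho|=1$, and its gradient flow gives
\[
M=(0,\pi)\times\Sigma,\qquad g=d\rho^2+g_\rho.
\]
In particular $\Sigma$ is connected. It is homologically nontrivial, so
$\chi(\Sigma)\leq0$. The second equation now reads
$\dv(\sin^{2a-2}\rho\,\nabla\rho)=0$, which means that the slices have mean
curvature
\begin{equation}\label{H}
H=\Delta\rho=2p\cot\rho,\qquad\text{where}\quad p=1-a=\frac{4c-1}{6c-1}.
\end{equation}

For any metric $d\rho^2+g_\rho$ satisfying \eqref{H}, and $u=\sin^a\rho$, we have
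\[
\frac{\Delta u}{u}=ap\cot^2\rho-a,\qquad
2\partial_\rho H+\tfrac32H^2=-p(4-6p)\cot^2\rho-4p.
\]
From \eqref{constants} we find $a=c(4-6p)$ and $\Lambda-a=4cp$. The Gauss and
Riccati equations then give
\begin{equation}\label{final}
\frac{\cL u}{u}=c\left(R+2\partial_\rho H+\tfrac32H^2\right)
=c\left(2K-|\mathring A|^2\right),
\end{equation}
where $K$ is the Gauss curvature of the slices and $\mathring A$ is their
trace-free second fundamental form. As $\cL u=0$, we obtain
$2K=|\mathring A|^2\geq0$, and Gauss-Bonnet forces $K=0$ and $\mathring A=0$.
Therefore the slices are flat tori and
$\partial_\rho g_\rho=Hg_\rho=2p\cot\rho\,g_\rho$. It follows that
$g_\rho=(\sin\rho)^{2p}g_0$ with $g_0$ flat, which is \eqref{model}.

Conversely, consider \eqref{model}, rescaled so that $\alpha=1$, and define $\cL$
with $\Lambda=\frac{2c(8c-1)}{6c-1}$. Here \eqref{H} holds, $K=0$, and
$\mathring A=0$, so \eqref{final} shows that $\cL(\sin^a\rho)=0$. Lemma
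\ref{positive} gives $\Lambda_c\geq\Lambda$. The model has no spherical classes,
and $d_-+d_+=\pi$ for every slice, so \eqref{width} gives $\Lambda_c\leq\Lambda$.
Hence $\Lambda_c=\Lambda$ and equality holds in \eqref{width}. This completes the
proof of Theorem \ref{main}. \qed

\medskip
Note that by \eqref{final} the models have $R=4p+p(4-6p)\cot^2\rho$. This is
unbounded below exactly when $p<0$, that is for $\frac16<c<\frac14$, as was
mentioned in the introduction.

\section{Higher Dimensional Bands}\label{sec3}

We now prove Theorem \ref{higher}, working on the interior of $M$, with $M_\pm$
the two sides of a hypersurface parallel to $\partial_-M$. Set
\[
a=\frac{4c}{4nc-n+1},\qquad b=1-\frac{n-2}{4(n-1)c},\qquad k=2(n-1)ab.
\]
These are positive because $c>\frac{n-1}{4n}$, and they satisfy
$\frac{n}{n-1}ck^2=2ck+a^2b$. Rescale so that $\Lambda=\Lambda_c$ equals $2ck$,
which makes the right-hand side of \eqref{widthn} equal to $\pi$. Let $u>0$ solve
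$-\Delta u+cRu=\Lambda u$.

Suppose that the width exceeds $\pi$. Smoothing $d(\cdot,\partial_-M)$ by Lemma
\ref{distance}(ii), and subtracting a small generic positive constant, yields an
admissible $\theta$ with $|\nabla\theta|<1$. Put
\[
\phi=\frac{\log u}{2(n-1)c},\qquad\tilde g=e^{2\phi}g,\qquad
\tilde h=ke^{-\phi}\cot\theta.
\]
Since $e^{2\phi}\tilde R=R-2(n-1)\Delta\phi-(n-1)(n-2)|\nabla\phi|^2$, the three
identities \eqref{three} hold with $\psi=u$ and with $\frac{n}{n-1}$ in place of
$\frac32$. Adding them, we find that for every $\tilde g$-unit vector
$\tilde\nu=e^{-\phi}\nu$,
\[
ce^{2\phi}\left(\tilde R+\tfrac{n}{n-1}\tilde h^2
+2\partial_{\tilde\nu}\tilde h\right)
=b\,\big|\nabla\log u-a\cot\theta\,\nu\big|^2
+\Lambda\,\frac{1-\partial_\nu\theta}{\sin^2\theta}>0.
\]
Proposition \ref{bubble}, applied to $\tilde g$ and $\tilde h$, then produces a
separating hypersurface $S$ on which $-2\Delta_S+R_S$ is positive. If $n=3$, every
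component of $S$ is a sphere by Gauss-Bonnet. If $n\geq4$, the conformal Laplacian
$-\frac{4(n-2)}{n-3}\Delta_S+R_S$ is positive as well. In either case $S$ admits
positive scalar curvature, contrary to the hypothesis. \qed

\end{document}
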